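\documentclass[preprint,amsmath,amssymb]{revtex4}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Spin-polarization effects in synchrotron radiation and one-photon
pair production at arbitrary Landau levels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Synchrotron radiation and pair production by a photon in a magnetic field
$B=bB_c$ are studied with all spins and the photon polarization resolved.
For each process one closed formula is obtained that covers the lowest Landau
levels, the ultrarelativistic region and everything between them. Its error is
bounded uniformly in the level numbers, the energy and the angle. The error of
the spin and polarization fractions is at most $b^2/8$ for radiation and
$3b^2/16$ for pair production. Inequalities between the spin channels are
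proved for every field strength. In particular, no photon state gives the
produced electrons a net polarization along the field. The weak-field limit of
this polarization is found for any photon energy above threshold.
\end{abstract}

\maketitle

%==============================================================================
\section{Introduction}

Photon emission and one-photon pair production in a magnetic field drive the
cascades in pulsar magnetospheres. Their exact first-order probabilities go
back to Klepikov \cite{Klepikov} and to Sokolov and Ternov \cite{ST}. Spin and
polarization dependence was treated in
Refs.~\cite{Herold,DH,Preece,Semionova} and recently in Ref.~\cite{Kiuru}.
These expressions contain Laguerre polynomials whose degree grows with the
energy, so they are usually analyzed numerically or in limiting cases.

Novak and Kholodov \cite{NK} analyzed the correlations between spins and photon
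polarization in two such cases, the Lowest Landau Levels (LLL) and the
ultrarelativistic approximations. The latter is now available in fully
polarized form within the locally constant field approximation
\cite{Seipt,Chen}. For intermediate energies, asymptotic pair production rates
were found by Baring \cite{Baring} and by Baier and Katkov \cite{BK}, who also
calculated the first correction to the ultrarelativistic rate. These rates are
summed over spins and smoothed over the Landau thresholds. A recent cascade
model \cite{Cascade} averages over spins and switches from exact to asymptotic
emission rates at the twentieth level. Uniform expansions of the Laguerre
polynomials themselves are known for large degree \cite{DGS,Dunster}. To our
knowledge, no spin-resolved approximation has had an error bound that holds at
all levels.

The aim of the present work is to obtain such an approximation for both
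processes. Its error tends to zero with the field, uniformly in all other
parameters. In a field of any strength it also tends to zero as both level
numbers grow. No averaging over thresholds is involved. We further prove
inequalities between the spin channels that require no approximation at all.
They exclude the reversal of the pair polarization between the LLL and the
ultrarelativistic regions reported in Ref.~\cite{NK}. The consequence for
pulsar modeling is given in Sec.~\ref{app}.

The exact amplitudes are not new, and Appendix~\ref{A} only derives them in a
convenient form. The error estimates are proved in Appendix~\ref{B}. They
combine the idea of a comparison equation \cite{Olver} with the qualitative
analysis of Riccati equations, which Segura and others have used to bound
ratios of special functions \cite{Segura}. We work to first order in the fine
structure constant $\alpha$, without level widths or vacuum dispersion.

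%==============================================================================
\section{Spin-polarization effects in synchrotron radiation}

We first fix the notation for both processes. The units are $\hbar=c=m=1$, and
$b=B/B_c$, where $B_c\approx4.41\cdot10^{13}$~G. For a particle in the level $l$
put
\begin{equation}
P=\sqrt{2lb}=\sinh a,\qquad M=\sqrt{1+P^2}=\cosh a .
\end{equation}
The spin projection on the field, $s=\pm1$, refers to the Sokolov--Ternov
states. Unprimed quantities belong to the initial or the produced electron,
primed ones to the final electron or the positron. Let $k$ be the photon
momentum across the field. Let $p$ be the longitudinal momentum of the electron
in the frame where the photon moves perpendicular to the field, and
$F=\sqrt{1+p^2}$. Define
\begin{equation}
\begin{gathered}
C_\pm=\cosh\frac{a\pm a'}2,\qquad S_\pm=\sinh\frac{a\pm a'}2,\\
h_\pm=\frac{M\pm M'}2,\qquad \Lambda_\pm=\frac{|(M\pm M')^2-k^2|}2 .
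\end{gathered}
\end{equation}
Then $h_+=C_+C_-$, $h_-=S_+S_-$, $P+P'=2S_+C_-$ and $P-P'=2C_+S_-$.

With $n=\min(l,l')$, $d=|l-l'|$ and $\eta=k^2/2b$, the Laguerre functions are
\begin{equation}
I=I_{ll'}=\sqrt{\frac{n!}{(n+d)!}}\;\eta^{d/2}e^{-\eta/2}L_n^d(\eta),
\qquad \bar I=I_{l-1,l'-1}.
\end{equation}
They enter the probabilities only through
\begin{equation}\label{Nt}
N=|I|+|\bar I|,\qquad t=\frac{|I|-|\bar I|}{|I|+|\bar I|}.
\end{equation}
In the next formula, and wherever a double sign is not attached to a subscript,
the upper sign refers to radiation and the lower one to pair production:
\begin{equation}\label{zTheta}
\begin{gathered}
z=\frac{k^2-(P\mp P')^2}{k^2-(P\pm P')^2},\qquad
\gamma_x=\frac{x^xe^{-x}}{\Gamma(x+1)},\\
\Theta=\pm\Big(l\arsinh\frac FP-\frac{kF}{2b}\Big)-l'\arsinh\frac F{P'} .
\end{gathered}
\end{equation}
If $n=0$, then $\bar I=0$, $t=z=1$ and $N^2=\eta^de^{-\eta}/d!$. These
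elementary values are always kept exactly, and the approximations below concern
$n\ge1$.

Consider now an electron without longitudinal momentum that emits a photon at
the polar angle $\theta$, $0<\theta<\pi$. Then $k=\omega\sin\theta$,
$|p|=M|\cot\theta|$ and $\omega=2db/(M+\sqrt{M^2-2db\sin^2\theta})$. With
$u=\cos\theta$, the exact rate is (Appendix~\ref{A})
\begin{equation}\label{Wrad}
\frac{dW^{ss'}}{du}=\frac{\alpha\omega}{2M^2M'k^2(M-\omega\sin^2\theta)}
\Big[\frac{1+Q}2T_\parallel^2+\frac{1-Q}2T_\perp^2
+V\sgn(u)\,T_\parallel T_\perp\Big],
\end{equation}
\begin{equation}\label{Trad}
\begin{aligned}
T_\parallel^{s,s}&=N\sqrt{\Lambda_-}\,h_+(C_+-sC_-t),&
T_\perp^{s,s}&=N\sqrt{\Lambda_+}\,(C_-S_+^2t-sC_+S_-^2),\\
T_\parallel^{s,-s}&=N\sqrt{\Lambda_+}\,h_-(S_+t+sS_-),&
T_\perp^{s,-s}&=N\sqrt{\Lambda_-}\,(S_-C_+^2+sS_+C_-^2t).
\end{aligned}
\end{equation}
The Stokes parameters are those of Ref.~\cite{NK}. The value $Q=1$ means
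polarization in the plane of the wave vector and the field ($\parallel$),
$Q=-1$ means polarization normal to this plane ($\perp$), and $V=1$ is the
circular polarization emitted along the field. We call each of the eight
combinations of $s$, $s'$ and $\parallel,\perp$ a channel. Since $N$ is a common
factor, the Laguerre functions affect the correlations through the single
number $t$.

%------------------------------------------------------------------------------
\subsection{Uniform approximation}

Put
\begin{equation}
z_*=\Big(\frac{P-P'}{P+P'}\Big)^2,\quad w=\sqrt{\frac z{z_*}},\quad
\xi=\sqrt{1-w^2},\quad \nu=d\Big[1-\frac{k^2}{(P+P')^2}\Big]^2 .
\end{equation}
The approximation $\widetilde W$ is obtained by replacing $N$ and $t$ in
Eq.~(\ref{Trad}) with
\begin{equation}\label{Urad}
\begin{gathered}
\widetilde N=\frac{\gamma_d}{\gamma_\nu}\sqrt{\frac{d\,\gamma_{l'}}{l\,\gamma_l}}\;
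e^{\nu(\artanh w-w)-\Theta}\,z_*^{-1/4}J_\nu(\nu\xi),\\
\tilde t=\sqrt{z_*}\;\frac{\xi J_\nu'(\nu\xi)}{J_\nu(\nu\xi)} .
\end{gathered}
\end{equation}
The following bounds hold for all $l>l'\ge1$ and all angles
(Appendix~\ref{B}).

\begin{itemize}
\item[(R1)] For any $b$, the share of any set of channels in the sum of all
eight has an absolute error of at most $b^2/8$.
\item[(R2)] For $b\le1/4$, every single channel satisfies
$|\ln(\widetilde W/W)|\le5b/2$, however strongly it is suppressed. For the sums
$W^{s,s'}+W^{-s,-s'}$ in either linear polarization the bound is $b/6$.
\item[(R3)] For any $b$ and $n\ge2$, these sums satisfy
$|\ln(\widetilde W/W)|\le4\delta/(1-\delta)$ with $\delta=n^{-2/3}$.
\end{itemize}

The rates are nonnegative, so (R2) and (R3) survive integration over angles and
summation over levels. At $b=0.1$, for example, all fractions are correct to
$0.0013$ and all unpolarized rates to $1.7\%$, from the first excited level up
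to arbitrarily high energy.

The familiar approximations are limits of Eq.~(\ref{Urad}). If $b\to0$ at fixed
levels, then $\nu\to d$ and $\xi^2\simeq PP'\sin^2\theta$, and by (R2) every
channel has its correct LLL form. For instance, the weakest transition has
$T_\parallel^{-+}\propto1-d\sin^2\theta/(d+1)$, as in Ref.~\cite{NK}. If
$b\to0$ at fixed $P$ and $d$, then $\xi\to(P/M)\sin\theta$, and the Bessel
functions become those of Schott's classical formula. For $\nu\gg1$ and
$w\ll1$ they turn into the functions $K_{1/3}$ and $K_{2/3}$ of the
ultrarelativistic theory.

%------------------------------------------------------------------------------
\subsection{Arbitrary field}

We return to the exact rates. The quantity $z$ decreases with $k$, and
$k\le M-M'$. Together with Eq.~(\ref{encl}) this gives, for $l'\ge1$,
\begin{equation}\label{chainR}
\frac{S_-}{S_+}\le\sqrt z<t<\sqrt{z_*}=\frac{C_+S_-}{C_-S_+}<1 .
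\end{equation}
Hence all the brackets in Eq.~(\ref{Trad}) are positive. It follows that the
circular polarization has the sign of $\cos\theta$ in every spin transition,
and that $W^{--}\ge W^{++}$ for both linear polarizations. Inserting the upper
bound on $t$ into $T_\parallel^{s,-s}$ and the lower bound into
$T_\perp^{s,-s}$, we find
\begin{equation}\label{flip}
W_\parallel^{-+}\le\varrho\,W_\parallel^{+-},\qquad
W_\perp^{-+}\le\Big(\frac{PP'}{MM'+1}\Big)^2W_\perp^{+-},
\end{equation}
where
\begin{equation}
\varrho=\Big(\frac{C_+-C_-}{C_++C_-}\Big)^2=\frac{(M-1)(M'-1)}{(M+1)(M'+1)} .
\end{equation}
Both factors are below unity. Thus the Sokolov--Ternov asymmetry has the same
sign in each transition, direction and linear polarization, in a field of any
strength.

Let $D=\sum_{s'}[(T^{+s'})^2-(T^{-s'})^2]$. Equation~(\ref{Trad}) gives
\begin{equation}\label{D}
\begin{gathered}
D_\parallel=-4N^2t\,(h_+^3\Lambda_--h_-^3\Lambda_+),\qquad
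D_\perp=4N^2t\,h_+h_-(h_+\Lambda_--h_-\Lambda_+),\\
D_\parallel+D_\perp=-4N^2t\,M'(h_+^2\Lambda_-+h_-^2\Lambda_+)<0 .
\end{gathered}
\end{equation}
So, after summation over the final spin and the photon polarization, a
spin-down electron radiates faster than a spin-up one in every transition and
direction. This includes $l'=0$.

%==============================================================================
\section{Spin-polarization effects in pair production}

Let the photon move perpendicular to the field, so that $k=\omega=E+E'$. The
levels $(l,l')$ are open if $\omega>M+M'$, and then
$p^2=\Lambda_+\Lambda_-/\omega^2$. Summed over both signs of $p$, the exact
rate is
\begin{equation}\label{Wpair}
W^{ss'}_{ll'}=\frac{\alpha b}{\omega^4MM'|p|}
\Big[\frac{1+Q}2T_\parallel^2+\frac{1-Q}2T_\perp^2\Big],
\end{equation}
\begin{equation}\label{Tpair}
\begin{aligned}
T_\parallel^{s,-s}&=N\sqrt{\Lambda_-}\,h_+(C_+t-sC_-),&
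T_\perp^{s,-s}&=N\sqrt{\Lambda_+}\,(C_-S_+^2-sC_+S_-^2t),\\
T_\parallel^{s,s}&=N\sqrt{\Lambda_+}\,h_-(S_++sS_-t),&
T_\perp^{s,s}&=N\sqrt{\Lambda_-}\,(S_+C_-^2+sS_-C_+^2t).
\end{aligned}
\end{equation}
We write $W^{ss'}$ for the sum over all open levels. Since
$W^{++}_{ll'}=W^{--}_{l'l}$, the totals obey $W^{++}=W^{--}$.

%------------------------------------------------------------------------------
\subsection{Uniform approximation}

Replace $N$ and $t$ in Eq.~(\ref{Tpair}) with
\begin{equation}\label{Upair}
\begin{gathered}
\widetilde N=\sqrt{\frac{2X\gamma_l\gamma_{l'}}{\pi}}\;
e^{X-\Theta}z^{-1/4}K_{1/3}(X),\\
\tilde t=\sqrt z\,\frac{K_{2/3}(X)}{K_{1/3}(X)},\qquad
X=\frac{\omega F^3}{3bPP'} .
\end{gathered}
\end{equation}
For all open levels $l,l'\ge1$ and all photon energies the following bounds
hold (Appendix~\ref{B}).

\begin{itemize}
\item[(P1)] For any $b$ and $Q$, the share of any set of spin states in the
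rate into the levels $(l,l')$ has an absolute error of at most $3b^2/16$.
\item[(P2)] For $b\le1/4$, the sums $W_{ll'}^{s,s'}+W_{ll'}^{-s,-s'}$ satisfy
$|\ln(\widetilde W/W)|\le b/4$. Every single channel satisfies
$|\ln(\widetilde W/W)|\le4.1\,b$, except for $T_\perp^{s,s}$ with $s(l-l')<0$,
which can pass through zero.
\item[(P3)] For any $b$ and $n\ge6$, the sums satisfy
$|\ln(\widetilde W/W)|\le4\delta/(1-\delta)$ with $\delta=3n^{-2/3}$.
\end{itemize}

The exception in (P2) disappears from the total rates. Indeed, the
approximation keeps the symmetry $W^{++}=W^{--}$, so each of these totals is
half of a sum to which the bound $b/4$ applies. For $b\le1/4$, therefore, all
eight total rates have a relative error $O(b)$, uniformly in $\omega>2$. The
singular factor $1/|p|$ is kept exactly, so the bounds hold arbitrarily close
to each Landau threshold.

In the ultrarelativistic limit $P\simeq E$, $P'\simeq E'$ and
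$\sqrt z\simeq\omega F/2EE'\simeq FC_-/C_+$. Then $X$ becomes the usual argument
of the Macdonald functions, and
\begin{equation}\label{UR}
T_\parallel^{s,-s}\propto FK_{2/3}-sK_{1/3},\qquad
T_\perp^{s,s}\propto\omega K_{1/3}+s(E-E')FK_{2/3}.
\end{equation}
The ultrarelativistic pair production formulas of Ref.~\cite{NK} have this form
with both spin labels reversed. The exact inequalities that follow settle the
assignment.

%------------------------------------------------------------------------------
\subsection{Arbitrary field}

Now $z$ increases with $\omega$, and $\omega>M+M'$. By Eq.~(\ref{encl}),
\begin{equation}\label{chainP}
C_-/C_+\le\sqrt z\le t\le1 ,
\end{equation}
which also holds for $n=0$. Equation~(\ref{Tpair}) then gives
$W_\parallel^{+-}\le\varrho W_\parallel^{-+}$ and
$W_\perp^{+-}\le W_\perp^{-+}$ for every pair of levels. The function
$(M-1)/(M+1)$ is concave and increasing, so $\varrho$ does not exceed its value
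at $M=M'=\omega/2$. Therefore, for any $b$,
\begin{equation}\label{nogo}
W_\parallel^{+-}\le\Big(\frac{\omega-2}{\omega+2}\Big)^2W_\parallel^{-+},
\qquad W_\perp^{+-}\le W_\perp^{-+},
\end{equation}
both level by level and in total.

Because $W^{++}=W^{--}$, the polarization degree of all produced electrons is
\begin{equation}\label{Ptot}
\mathcal P=\frac{W^{+-}-W^{-+}}{W^{+-}+W^{-+}+2W^{++}}\le0 ,
\end{equation}
and the inequality is strict for $Q>-1$. The photon polarization can change the
size of $\mathcal P$, but no photon state, energy or field can make it
positive. In particular, the high spin state $s=1$, $s'=-1$ never dominates,
contrary to the conclusion drawn for ultrarelativistic pairs in
Ref.~\cite{NK}. Work on laser-driven pair production, which finds positrons
polarized mainly along the local field \cite{Wu}, is consistent with
Eq.~(\ref{Ptot}).

Equations~(\ref{D}) also follow from the amplitudes (\ref{Tpair}). Here
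$h_+>|h_-|$ and $\Lambda_->\Lambda_+$, so $D_\parallel<0$ and $D_\perp$ has the
sign of $l-l'$. The electron polarization $\mathcal P_{ll'}$ for given levels
has the sign of $QD_\parallel+\frac12(1-Q)(D_\parallel+D_\perp)$. Hence
\begin{equation}\label{Pll}
\mathcal P_{ll'}<0\quad(Q\ge0),\qquad
\sgn\mathcal P_{ll'}=\sgn(l-l')\quad(Q=-1).
\end{equation}
The second relation extends to all fields and energies the sign of the LLL
value $(l-l')/(l+l')$ found in Ref.~\cite{NK}.

%------------------------------------------------------------------------------
\subsection{Weak-field limit}

Fix $Q$ and $r=\omega^2/4>1$. Let $b\to0$ in such a way that
$b\ln p_{\min}\to0$, where $p_{\min}$ is the smallest $|p|$ among the open
levels. This excludes only an exponentially close approach to a threshold. Then
\begin{equation}\label{ratios}
W^{-+}:W^{++}:W^{--}:W^{+-}\;\to\;4r(1+Q):(r-1)(1-Q):(r-1)(1-Q):0 ,
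\end{equation}
\begin{equation}\label{Pweak}
\mathcal P\to-\frac{2r(1+Q)}{3r-1+(r+1)Q}.
\end{equation}

To prove this, label the levels by points of the compact set
$1\le F\le\min(E,\omega-E)$. Since $P^2=E^2-F^2$, Eq.~(\ref{zTheta}) can be
written as
\begin{equation}
b\,\Theta=\int_0^F f\Big(\artanh\frac fE+\artanh\frac f{\omega-E}\Big)df .
\end{equation}
The right side is continuous, increasing in $F$, and strictly convex and
symmetric in $E$. Its only minimum is therefore at $F=1$, $E=\omega/2$.

By Eq.~(\ref{chainP}), $\sqrt z\ge1/h_+\ge2/\omega$. In the representation
(\ref{G}) we have $0\le H\le-\frac14\ln z$ and $\ln A=O(\ln b)$. Thus
$\ln N=-\Theta+O(\ln b)$ uniformly. This includes $n=0$, where
$N=\sqrt{\gamma_d}\,e^{-\Theta}$. By Eq.~(\ref{small}), $0\le t-\sqrt z\le b/4$,
so the factors $T^2/N^2$ converge uniformly to continuous functions of $(E,F)$.

At the minimum $\Lambda_+=S_-=0$, $C_-=1$, $C_+^2=1/z=r$ and $S_+^2=r-1$. There
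these factors give the ratios (\ref{ratios}), and their sum is positive. The
highest open levels with $l=l'$ have $E=\omega/2$ and $p^2\le2b$, so they tend
to the minimum. There are only $O(b^{-2})$ open pairs of levels. Hence those
outside any fixed neighborhood of the minimum carry a share
$O(e^{-c/b}/p_{\min})$ of the rate, with some $c>0$. This share tends to zero,
which proves Eqs.~(\ref{ratios}) and (\ref{Pweak}).

For unpolarized photons $\mathcal P\to-2r/(3r-1)$. This runs from the LLL value
$-1$ at threshold to $-2/3$ for $r\gg1$. Summation of Eq.~(\ref{ratios}) over
spins gives $W_\perp/W_\parallel\to(r-1)/2r$, the ratio that Baier and Katkov
\cite{BK} found for the smoothed rates.

%==============================================================================
\section{Application}\label{app}

In a pulsar cascade the radiating electrons are born polarized. Following
Ref.~\cite{NK}, let $R$ be the ratio of their synchrotron rate to that of
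unpolarized electrons in the same level $l\ge1$. Let $W^s$ be the emission rate
or intensity for the initial spin $s$, summed over the final spin and the
photon polarization, for any chosen set of transitions and angles. For
electrons from pairs created in the levels $(l,l')$,
\begin{equation}
R=1+\mathcal P_{ll'}\,\frac{W^+-W^-}{W^++W^-}.
\end{equation}
By Eqs.~(\ref{D}) and (\ref{Pll}), both factors in the second term lie in
$[-1,0)$ when $Q\ge0$. Hence
\begin{equation}
1<R\le2\qquad(Q\ge0)
\end{equation}
for all fields and energies. The same holds for the whole population of excited
electrons, since its ratio is a weighted mean of these values.

Thus, for unpolarized or parallel polarized parent photons, spin averaging
always underestimates the rate of the first emission after pair creation. The
ultrarelativistic value $R\approx0.86$ at $Q=1$ in Ref.~\cite{NK} is excluded.
Restoring the spin labels as in Eq.~(\ref{UR}) replaces $R$ by $2-R$.

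%==============================================================================
\section{Conclusions}

Equations~(\ref{Urad}) and (\ref{Upair}) replace the separate LLL and
ultrarelativistic descriptions by one formula for each process. They cover all
Landau levels with explicit error bounds. The error is $O(b^2)$ for spin and
polarization fractions and $O(b)$ for absolute rates. In a field of any
strength it is $O(n^{-2/3})$ for rates summed over a reversal of both spins.
The bounds are not small when $b\gtrsim1$ and $n$ is small. In that case the
exact expressions contain polynomials of low degree and can be used directly.

Several correlations hold without approximation. Spin flips favor the spin-down
state in each transition, and this state radiates faster. In pair production
the low spin state is at least as probable as the high one, so the net electron
polarization never points along the field. Its weak-field limit is the
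elementary function (\ref{Pweak}) of the photon energy and polarization.

%==============================================================================
\appendix
\section{Exact probabilities}\label{A}

Take the field along the third axis and the photon momentum along $x$. Use two
commuting sets of Pauli matrices, with $\alpha_{1,2}=\tau_3\sigma_{1,2}$,
$\alpha_3=\tau_1$ and $\beta=\tau_3\sigma_3$. The Dirac Hamiltonian is
$\tau_3\hat\mu+\tau_1p$, where $\hat\mu=\sigma_1\pi_1+\sigma_2\pi_2+\sigma_3$ is
the Sokolov--Ternov spin operator and $\pi_i$ are the kinetic momenta. The
eigenvalues of $\hat\mu$ are $\mu=sM$, and its eigenvectors are
\begin{equation}
\chi=\begin{pmatrix}s\sin(\pi/4+\vartheta/2)\,|l-1\rangle\\
\cos(\pi/4+\vartheta/2)\,|l\rangle\end{pmatrix},\qquad
\sin\vartheta=\frac1\mu,\quad\cos\vartheta=\frac PM .
\end{equation}
The second state has the energy $\mathcal E'=\pm E'$ and $\mu'=\sigma M'$,
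where $\sigma=\pm s'$. Energy conservation, $k=E-\mathcal E'$, gives
\begin{equation}\label{kin}
4k^2p^2=[k^2-(\mu+\mu')^2][k^2-(\mu-\mu')^2].
\end{equation}

The matrix elements factorize as
$\mathcal M_\parallel=\langle\tau_1\rangle Y_0$ and
$\mathcal M_\perp=\langle\tau_3\rangle Y_2$, where
$Y_i=\langle\chi|\sigma_ie^{ikx}|\chi'\rangle$ and $\sigma_0=1$. Taking traces
with the projector $\frac12[1+(\tau_1p+\tau_3\mu)/E]$ and its primed
counterpart, and using Eq.~(\ref{kin}), we obtain
\begin{equation}\label{long}
\begin{gathered}
4EE'|\langle\tau_1\rangle|^2=\frac{(\mu+\mu')^2}{k^2}|k^2-(\mu-\mu')^2|,\qquad
4EE'|\langle\tau_3\rangle|^2=|k^2-(\mu+\mu')^2|,\\
\langle\tau_1\rangle\langle\tau_3\rangle^*=\frac{p(\mu+\mu')}{2E\mathcal E'} .
\end{gathered}
\end{equation}

The oscillator matrix elements of $e^{ikx}$ are $I$ and $\bar I$, up to a
common phase and a guiding-center factor whose squared modulus sums to one
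\cite{ST}. Hence
\begin{equation}
\begin{aligned}
2Y_0&=c_1(I+s\sigma\bar I)-c_2(I-s\sigma\bar I),\\
2Y_3&=c_2(I+s\sigma\bar I)-c_1(I-s\sigma\bar I),
\end{aligned}
\end{equation}
where $c_1=\cos\frac{\vartheta-\vartheta'}2$ and
$c_2=\sin\frac{\vartheta+\vartheta'}2$. The pair $\sqrt{MM'}\,(c_1,c_2)$ equals
$(C_+,sC_-)$ for $\sigma=s$ and $(S_+,-sS_-)$ for $\sigma=-s$. The identity
$\hat\mu\sigma_3e^{ikx}+\sigma_3e^{ikx}\hat\mu=(2-ik\sigma_2)e^{ikx}$ gives
$ikY_2=2Y_0-(\mu+\mu')Y_3$. With $I_+=I+\bar I$ and $I_-=I-\bar I$, the result
is
\begin{equation}\label{trans}
\sqrt{MM'}\,(2Y_0,\;ikY_2)=
\begin{cases}
(C_+I_+-sC_-I_-,\;\; sC_-S_+^2I_--C_+S_-^2I_+),&\sigma=s,\\
(S_+I_-+sS_-I_+,\;\; S_+C_-^2I_-+sS_-C_+^2I_+),&\sigma=-s.
\end{cases}
\end{equation}

Appendix~\ref{B} shows that, up to a common sign, $(I_+,I_-)$ equals $(N,Nt)$
for radiation and $(Nt,N)$ for pair production. Therefore
$4EE'|\mathcal M|^2=2T^2/(MM'k^2)$, with $T$ from Eq.~(\ref{Trad}) or
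(\ref{Tpair}). By Eqs.~(\ref{long}) and (\ref{trans}), the two polarization
amplitudes differ in phase by $\pi/2$. Their interference is odd in $p$, so it
cancels in the pair production rate. For radiation it is proportional to
$\sgn(p)\,T_\parallel T_\perp$, with one sign for all spin states, which is
fixed by the convention for $V$.

The quantity $4EE'|\mathcal M|^2$ is invariant under boosts along the field.
The golden rule reads
\begin{equation}
\begin{aligned}
W_{\rm rad}&=\frac{\alpha}{2\pi}\int\frac{d^3k}{\omega}\,
|\mathcal M|^2\delta(E-E'-\omega),\\
W_{\rm pair}&=\frac{\alpha b}{\omega}\int dp\,|\mathcal M|^2\delta(\omega-E-E').
\end{aligned}
\end{equation}
The first delta function, in the frame $E=M$, gives the factor
$E'/(M-\omega\sin^2\theta)$. The second gives $2EE'/\omega|p|$. This yields
Eqs.~(\ref{Wrad}) and (\ref{Wpair}).

%==============================================================================
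\section{Error bounds}\label{B}

\subsection{Riccati equation}

Let $n\ge1$. The differentiation formulas for Laguerre polynomials \cite{DLMF}
give
\begin{equation}
\begin{aligned}
2\eta\,dI/d\eta&=(l+l'-\eta)I-2\sqrt{ll'}\,\bar I,\\
2\eta\,d\bar I/d\eta&=2\sqrt{ll'}\,I-(l+l'-\eta)\bar I .
\end{aligned}
\end{equation}
Put $\eta_0=(\sqrt l\mp\sqrt{l'})^2$, $\eta_1=(\sqrt l\pm\sqrt{l'})^2$ and
$y=(\eta_0-\eta)/(\eta_1-\eta)$. The physical value of $y$ is $z$. For
radiation $0<\eta<\eta_0$, and for pair production $\eta>\eta_0$. In both cases
$0<y<z_*$, where $z_*=\eta_0/\eta_1$ for radiation and $z_*=1$ for pair
production.

For the moment define $N=I\pm\bar I$ and $Nt=I\mp\bar I$, with a common sign
chosen so that $N>0$ near $z_*$. From now on a prime on a function of $y$
denotes $d/dy$. The system becomes
\begin{equation}\label{ric}
\varepsilon N'=-tN,\qquad \varepsilon t'=t^2-y,\qquad
\varepsilon(y)=\frac{(1-y)^2(\eta_0-\eta_1y)}{8ll'} .
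\end{equation}
The lowest and the highest terms of the polynomials show that $t\to\sqrt{z_*}$
as $y\to z_*$. The function $\varepsilon$ is positive and decreasing,
$\varepsilon\le(1-y)^2/2n$, and $\int dy/\varepsilon$ diverges at $z_*$.
Equation~(\ref{kin}) implies $(\eta-\eta_0)(\eta-\eta_1)=(kF/b)^2$. Hence, at
the physical point,
\begin{equation}\label{eps}
\varepsilon_0\equiv\varepsilon(z)=\frac{bz(1-z)}{F^2}.
\end{equation}
This identity is the reason why the estimates are uniform in the level numbers.

We use the following comparison principle. \emph{If $f$ is bounded near $z_*$
and $\varepsilon f'\le qf$ with a continuous $q\ge{\rm const}>0$, then
$f\ge0$.} Indeed, $f\exp(-\int q\,dy/\varepsilon)$ does not increase and tends
to zero at $z_*$. A strict differential inequality gives $f>0$.

Consider the largest interval ending at $z_*$ on which $t$ is finite and
positive. For $f_1=t-\sqrt y$ and $f_2=(1+y)/2-t$ we have
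\begin{equation}
\begin{aligned}
\varepsilon f_1'&=(t+\sqrt y)f_1-\frac{\varepsilon}{2\sqrt y},\\
\varepsilon f_2'&=\Big(t+\frac{1+y}2\Big)f_2+\frac\varepsilon2-\frac{(1-y)^2}4 .
\end{aligned}
\end{equation}
Thus $f_1>0$ and $f_2\ge0$. So $t$ can neither vanish nor diverge at any $y>0$,
and the interval is all of $(0,z_*)$. By Eq.~(\ref{ric}), $t$ increases and $N$
stays positive. We have proved
\begin{equation}\label{encl}
\sqrt y<t<\sqrt{z_*},\qquad t\le(1+y)/2 .
\end{equation}
Since $0<t<1$, the present definitions of $N$ and $t$ agree with
Eq.~(\ref{Nt}).

\subsection{Estimate of $t$}

Fix the physical point $z$. For $y\ge z$ replace $\varepsilon$ by
$\varepsilon_m=\varepsilon_0-\lambda(y-z)$, with the following choices:
\begin{equation}
\text{radiation:}\quad\lambda=\frac{\varepsilon_0}{z_*-z},\quad j=2;\qquad
\text{pair production:}\quad\lambda=0,\quad j=3 .
\end{equation}
For radiation $\varepsilon/\varepsilon_m=[(1-y)/(1-z)]^2$. For pair production
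$1\ge\varepsilon/\varepsilon_m\ge[(1-y)/(1-z)]^3$, because $\eta_1<\eta_0$.
Therefore
\begin{equation}\label{kappa}
0\le\varepsilon_m-\varepsilon\le\kappa(y-z),\qquad
\kappa=\frac{j\varepsilon_0}{1-z}=\frac{jbz}{F^2}.
\end{equation}

The model system $\varepsilon_mN_m'=-vN_m$, $\varepsilon_mv'=v^2-y$ is solvable.
For radiation put $\xi^2=1-y/z_*$ and note that $2\sqrt{z_*}/\lambda=\nu$.
Bessel's equation gives
\begin{equation}
N_m\propto J_\nu(\nu\xi),\qquad
\frac v{\sqrt{z_*}}=\frac{\xi J_\nu'(\nu\xi)}{J_\nu(\nu\xi)}
=1-\sum_i\frac{2\nu\xi^2}{x_i^2-\nu^2\xi^2},
\end{equation}
where $x_i>\nu$ are the positive zeros of $J_\nu$. For pair production put
$\zeta=\varepsilon_0^{-2/3}y$. Airy's equation gives
\begin{equation}
N_m\propto{\rm Ai}(\zeta),\qquad
v=-\varepsilon_0^{1/3}\frac{{\rm Ai}'(\zeta)}{{\rm Ai}(\zeta)},\qquad
v'=\varepsilon_0^{-1/3}\sum_i\frac1{(\zeta-\zeta_i)^2},
\end{equation}
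where $\zeta_i<0$ are the zeros of ${\rm Ai}$. Both series follow from the
product formulas for these functions \cite{DLMF}. In both cases $v(z)=\tilde t$,
and the series show that
\begin{equation}\label{signs}
v'>0,\qquad v''<0,\qquad v'''>0 .
\end{equation}
Thus $v^2>y$. Since $v$ is positive at the right end of its interval,
$v>\sqrt y$. Differentiating the model equation, we get
\begin{equation}\label{der}
\varepsilon_mv''=(2v+\lambda)v'-1,\qquad
\varepsilon_mv'''=2(v+\lambda)v''+2v'^2 .
\end{equation}
The first relation gives $v'\le1/2v$.

The difference $\Delta=v-t$ obeys
\begin{equation}
\varepsilon\Delta'=(v+t)\Delta-(\varepsilon_m-\varepsilon)v' ,
\end{equation}
so $\Delta\ge0$ by the comparison principle. Let $\Omega=v'/(v+t)$, which is
decreasing, and $\ell=\varepsilon_0/[v(z)+t(z)]$, so that
$\varepsilon\le\ell(v+t)$ for $y\ge z$. For
$f=\kappa(y-z+\ell)\Omega-\Delta$, Eq.~(\ref{kappa}) gives
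\begin{equation}
\varepsilon f'\le\kappa\varepsilon\Omega+\kappa(y-z)v'-(v+t)\Delta\le(v+t)f .
\end{equation}
Hence
\begin{equation}\label{key}
0\le\Delta(y)\le\frac{\kappa\,(y-z+\ell)\,v'}{v+t}.
\end{equation}
For pair production we extend $t$ by $t=\sqrt y$ for $y\ge1$. Then
Eq.~(\ref{key}) remains true, because there $\Delta=\varepsilon_0v'/(v+t)$ and
$\varepsilon_0\le\kappa(y-z)$.

At $y=z$ we have $\varepsilon_0v'=\tilde t^{\,2}-z$, and Eq.~(\ref{key}) becomes
\begin{equation}\label{rel}
0\le\tilde t-t\le\frac{\kappa}{\tilde t+\sqrt z}\,(\tilde t-\sqrt z)
\le\frac{jb\sqrt z}2\,(\tilde t-\sqrt z).
\end{equation}
From $v'\le1/2v$ and Eq.~(\ref{eps}) it then follows that
\begin{equation}\label{small}
\tilde t-\sqrt z\le\frac{\varepsilon_0}{4z}\le\frac{b(1-z)}4,\qquad
\tilde t-t\le\frac{jb^2}8\sqrt z\,(1-z).
\end{equation}

We also need a bound that does not involve $b$. Equations~(\ref{signs}) and
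(\ref{der}) give $v''\ge-v'^2/v$, and so
$1\le(2v+\lambda)v'+\varepsilon_mv'^2/v$. Since $v'\le v^2/\varepsilon_m$, this
implies $\varepsilon_0\le3\tilde t^{\,3}+\lambda\tilde t^{\,2}$. For pair
production $\varepsilon_0/\tilde t\le3^{1/3}\varepsilon_0^{2/3}$, and
$\varepsilon_0\le(1-z)^2/2n$. For radiation
$\varepsilon_0/\tilde t\le\max(4^{1/3}\varepsilon_0^{2/3},
2\sqrt{\lambda\varepsilon_0})$, with $\varepsilon_0\le(1-z)^2/8n$ and
$\lambda\le(1-z)^2/2n$. Substitution into Eq.~(\ref{kappa}) gives
\begin{equation}\label{delta}
\kappa/\tilde t\le\delta ,
\end{equation}
with $\delta$ as in (R3) and (P3). By Eq.~(\ref{rel}),
$(1-\delta)\tilde t\le t\le\tilde t$.

\subsection{Estimate of $N$}

Put $G=N(t+\sqrt y)/2y^{1/4}$. Equation~(\ref{ric}) gives
\begin{equation}
(\ln G)'=-\frac{\sqrt y}{\varepsilon}-\frac1{4y}\,\frac{t-\sqrt y}{t+\sqrt y}.
\end{equation}
To integrate this, express $\Theta$ through $\eta$ by means of
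$kF/b=g\equiv\sqrt{(\eta-\eta_0)(\eta-\eta_1)}$, $F/P=g/2\sqrt{l\eta}$ and
$F/P'=g/2\sqrt{l'\eta}$. Differentiation gives $d\Theta/d\eta=\mp g/2\eta$,
that is, $\Theta'=\sqrt y/\varepsilon$. Therefore
\begin{equation}\label{G}
G(z)=Ae^{-\Theta+H},\qquad
H=\int_z^{z_*}\frac{t-\sqrt y}{t+\sqrt y}\,\frac{dy}{4y}.
\end{equation}
The constant $A$ is fixed by the limit $y\to z_*$. For radiation $\eta\to0$, and
\begin{equation}
G\simeq\sqrt{\frac{d\;l!}{l\;l'!}}\,\frac{\eta^{d/2}}{d!},\qquad
e^{-\Theta}\simeq\frac{(e\eta)^{d/2}\,l^{l/2}}{d^d\,(l')^{l'/2}},\qquad
A=\gamma_d\sqrt{\frac{d\,\gamma_{l'}}{l\,\gamma_l}} .
\end{equation}
For pair production $\eta\to\infty$, and
\begin{equation}
G\simeq\frac{e^{-\eta/2}\eta^{(l+l')/2}}{\sqrt{l!\,l'!}},\quad
e^{-\Theta}\simeq e^{-\eta/2}\Big(\frac{e\eta}l\Big)^{l/2}
\Big(\frac{e\eta}{l'}\Big)^{l'/2},\quad A=\sqrt{\gamma_l\gamma_{l'}} .
\end{equation}

The model obeys Eq.~(\ref{G}) with $v$ in place of $t$ and
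$\Theta_m=\int_0^y\sqrt y\,dy/\varepsilon_m$. For pair production its integral
$H_m$ extends to infinity. Its constant equals one for the normalizations
\begin{equation}
\begin{aligned}
N_m&=z_*^{-1/4}J_\nu(\nu\xi)/\gamma_\nu,&\Theta_m&=\nu(\artanh w-w)
&&\text{(radiation)},\\
N_m&=z^{-1/4}\sqrt{2X/\pi}\,K_{1/3}(X),&\Theta_m&=X
&&\text{(pair production)},
\end{aligned}
\end{equation}
written here at $y=z$. Equations~(\ref{Urad}) and (\ref{Upair}) say that
$\widetilde N=Ae^{\Theta_m-\Theta}N_m$. Consequently,
\begin{equation}\label{dH}
\ln\frac{\widetilde N(\tilde t+\sqrt z)}{N(t+\sqrt z)}=H_m-H
=\int_z\frac{\Delta\,dy}{2\sqrt y\,(v+\sqrt y)(t+\sqrt y)}\ge0 ,
\end{equation}
where the integral runs over the interval of the model.

Insert Eq.~(\ref{key}), and use $v,t\ge\sqrt y$, $v'\le1/2\sqrt y$ and
$\ell\le\varepsilon_0/2\sqrt z$. This gives
\begin{equation}
H_m-H\le\int_z^\infty\frac{\kappa(y-z+\ell)}{32y^{5/2}}\,dy
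\le\frac{jb\sqrt z}{24}+\frac{jb^2(1-z)}{96}.
\end{equation}
Both $\ln(\widetilde N/N)$ and $\ln(\widetilde N\tilde t/Nt)$ differ from
$H_m-H$ by at most $(\tilde t-t)/2\sqrt z\le jb^2(1-z)/16$. For $b\le1/4$ we
conclude that
\begin{equation}\label{Nb}
\Big|\ln\frac{\widetilde N}N\Big|,\;
\Big|\ln\frac{\widetilde N\tilde t}{Nt}\Big|
\le\frac{jb}{24}\Big[\sqrt z+\frac{7b}4(1-z)\Big]\le\frac{jb}{24}.
\end{equation}

For arbitrary $b$ and $\delta<1$, estimate the two terms of Eq.~(\ref{key})
separately. In the term with $y-z$ use $y-z\le\frac12\sqrt y\,(t+\sqrt y)$. In
the term with $\ell$ use $\ell v'\le\tilde t-\sqrt z$, $v\ge\tilde t$ and
$t\ge\max[\sqrt y,(1-\delta)\tilde t\,]$. Then
\begin{equation}
\begin{aligned}
H_m-H&\le\frac\kappa4\int_{\tilde t}^\infty\frac{dv}{(v+\sqrt z)^2}
+\frac{\kappa(\tilde t-\sqrt z)}{1-\delta}
\int_z^\infty\frac{dy}{2\sqrt y\,(\tilde t+\sqrt y)^3}\\
&\le\frac\delta4+\frac{\delta}{2(1-\delta)} .
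\end{aligned}
\end{equation}
Together with Eq.~(\ref{dH}) and $0\le\ln(\tilde t/t)\le\delta/(1-\delta)$,
this gives
\begin{equation}\label{Nn}
\Big|\ln\frac{\widetilde N}N\Big|,\;
\Big|\ln\frac{\widetilde N\tilde t}{Nt}\Big|\le\frac{2\delta}{1-\delta}.
\end{equation}

\subsection{Estimates of the probabilities}

Reversal of both spins changes the relative sign of the two terms in each
amplitude (\ref{Trad}) and (\ref{Tpair}). Hence $W^{s,s'}+W^{-s,-s'}$ is a
combination of $N^2$ and $(Nt)^2$ with nonnegative coefficients.
Equations~(\ref{Nb}) and (\ref{Nn}) then prove all the statements about these
sums.

For the same reason the vector of amplitudes has the form
$N(\mathbf e_0+t\,\mathbf e_1)$ with $\mathbf e_0\perp\mathbf e_1$. This remains
true when the two polarizations are weighted according to $Q$. Replacing $t$ by
$\tilde t$ turns the vector through an angle of at most
$\frac12\ln(\tilde t/t)$, which by Eq.~(\ref{small}) is at most $jb^2/16$. The
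squared projection of a unit vector on any subspace changes by no more than the
angle of rotation. This proves (R1) and (P1).

A single amplitude is proportional either to $N$ or to $N(t-t_0)$. By
Eqs.~(\ref{chainR}) and (\ref{chainP}), and since $|S_-|\le S_+$, only three
cases occur for $t_0$ apart from the exception named in (P2).

\begin{enumerate}
\item If $t_0\le\sqrt z$, Eq.~(\ref{rel}) gives
$(\tilde t-t)/(\tilde t-t_0)\le jb/2$.
\item If $t_0\ge1$, then $t_0-t\ge(1-z)/2$ by Eq.~(\ref{encl}), and
Eq.~(\ref{small}) gives $(\tilde t-t)/(t_0-t)\le jb^2/4$.
\item For the radiation amplitude $T_\perp^{-+}$ we have
$t_0=\sqrt{z_*}\,C_+/C_-$. Since $a>a'$, we have
$C_+/C_-\ge M'\ge\sqrt{1+2b}$. Equation~(\ref{small}) then gives
$(\tilde t-t)/(t_0-t)\le b(1+\sqrt{1+2b})/8$.
\end{enumerate}

For $b\le1/4$ each of these ratios is at most $jb/2$. With Eq.~(\ref{Nb}) we
obtain
\begin{equation}
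\Big|\ln\frac{\widetilde W}W\Big|\le\frac{jb}{12}-2\ln\Big(1-\frac{jb}2\Big).
\end{equation}
The right side is convex in $b$ and vanishes at $b=0$. Its value at $b=1/4$
shows that it is below $5b/2$ for $j=2$ and below $4.1\,b$ for $j=3$. This
completes the proof of (R2) and (P2).

%==============================================================================
\end{document}
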